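\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\HH{\mathcal H}\def\CC{\mathcal C}\def\NN{\mathcal N}
\def\BB{\mathcal B}\def\RR{\mathcal R}\def\1{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Riesz bases for polytopes with symmetric facets]
{Riesz bases of exponentials for polytopes with symmetric facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every centrally symmetric convex polytope with centrally
symmetric facets admits a Riesz basis of exponentials. These are exactly the
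convex polytopes which are equidecomposable with a cube by translations.
\end{abstract}
\maketitle

\section{Introduction}

A function on a domain can be recovered from samples of its Fourier transform,
stably and without redundancy, exactly when the corresponding exponentials
form a Riesz basis. Whether such samples exist depends on the shape of the
domain. This dependence is not fully understood even for convex sets.

For orthogonal bases the convex case is settled. Lev and Matolcsi \cite{LM22}
proved Fuglede's conjecture for convex bodies: an orthogonal basis of
exponentials exists if and only if the body tiles by translations.

A \emph{Riesz basis} is the image of an orthonormal basis under a bounded
invertible operator. Write $e(t)=e^{2\pi it}$. We call a bounded set
$S\subset\R^d$ \emph{good} if $\{e(\lambda\cdot x):\lambda\in\Lambda\}$ is a
Riesz basis in $L^2(S)$ for some $\Lambda\subset\R^d$.

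The first set which is not good was found by Kozma, Nitzan and Olevskii
\cite{KNO23}. Recently Wan \cite{W26} and Ortega-Cerd\`a \cite{OC26} showed
that balls and triangles are not good. Ortega-Cerd\`a's result covers convex
bodies with $C^2$ boundary in dimensions $d\ge2$. Wan's covers every convex
polytope with a facet parallel to no other facet. So the facets of a good
convex polytope must come in pairs, and one would like to know when such a
pairing is enough.

In the positive direction, finite unions of axis-parallel boxes are good
\cite{KN15,KN16}, and so are bounded sets which multi-tile by a lattice
\cite{GL14,K15}. Grepstad and Lev \cite{GL14} deduced that a centrally
symmetric polytope with centrally symmetric facets is good if its vertices lie
in a lattice. Debernardi and Lev \cite{DL22} removed the arithmetic condition
for zonotopes, that is, when the faces of \emph{all} dimensions are centrally
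symmetric. These two results leave the following question open for $d\ge4$.

\begin{question}\label{ques}
Is every centrally symmetric convex polytope with centrally symmetric facets
good?
\end{question}

The hypothesis says that each facet has an opposite facet which is a translate
of it. By a theorem of M\"urner \cite{M77}, it characterizes the convex
polytopes which are equidecomposable with a cube by translations. We show that
the answer is yes.

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $S\subset\R^d$ be either
\begin{enumerate}
\item[(i)] a centrally symmetric convex polytope with nonempty interior whose
facets are centrally symmetric, or
\item[(ii)] a centrally symmetric finite union of such polytopes with pairwise
disjoint interiors.
\end{enumerate}
Then $L^2(S)$ admits a Riesz basis of exponentials with real frequencies.
\end{theorem}

For $d\le3$ the convex polytopes in question are zonotopes, so
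Question~\ref{ques} is answered in all dimensions. The regular $120$-cell is
an example which satisfies neither of the earlier hypotheses. Its facets are
dodecahedra, but its two-dimensional faces are regular pentagons, which are
not centrally symmetric and whose vertices lie in no lattice. Part~(ii)
includes centrally symmetric unions of non-overlapping parallelepipeds with
arbitrary orientations.

Our starting point is an idea of Kozma and Nitzan \cite{KN15}. If $S$ is
folded onto a torus $\R^d/L$, it suffices to find a basis of characters on each
level set of the multiplicity function. Folding cancels two opposite facets
when they differ by a vector of $L$. In general no lattice does this for all
pairs, and we have no bases for the individual level sets.

We therefore let the level sets interact. Near each point of the dual lattice
we place a cluster of real frequencies. By varying the shapes of the clusters,
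we can translate level sets independently and replace two of them by their
union and intersection. With a lattice adapted to one hyperplane direction,
these operations cancel all facets of that direction. They also let us pack
everything that remains into a small ball. The packed set can be regarded as
a polytope $S'$ in $\R^d$, and $S$ is good if $S'$ is good. Since $S'$ is no
longer tied to $L$, we may continue with another lattice. After finitely many
steps only $d$ directions remain, and we have reached a union of boxes.

Section~\ref{sec:main} proves the criterion which passes from $S'$ to $S$.
Section~\ref{sec:geom} constructs the lattices and the operations, and proves
Theorem~\ref{thm:main}. Section~\ref{sec:weak} treats more general polytopes
and states the limits of the method.

\section{Main proof}\label{sec:main}

A \emph{polytope} is a finite union of convex polytopes with nonempty
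interior. Sets are identified up to null sets, and \emph{symmetric} means
$S=-S$. Put $\widehat f(\lambda)=\int f(x)e(\lambda\cdot x)\,dx$. Then $S$ is
good if and only if $f\mapsto\widehat f|_\Lambda$ is an isomorphism from
$L^2(S)$ onto $\ell^2(\Lambda)$ for some $\Lambda$. We use two known facts.
\begin{enumerate}
\item[(F1)] A finite union of axis-parallel boxes is good. If it lies in
$[0,1]^d$, one can take $\Lambda\subset\Z^d$ \cite[Theorem 2]{KN16}.
\item[(F2)] The frequencies of a Riesz basis on a bounded set are uniformly
discrete, and they still give a Riesz basis after a uniformly small
perturbation. Sampling on a uniformly discrete set is bounded on $L^2$ of any
bounded set. See \cite[Section 2]{DL22}.
\end{enumerate}

Let $L$ be a lattice with dual lattice $L^*$. Give $T=\R^d/L$ measure one, and
put $\per f(x)=\sum_{\ell\in L}f(x+\ell)$. A \emph{slab} is a set
$\{x\in T:\chi\cdot x\in\gamma\}$, where $\chi\in L^*$ is primitive and
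$\gamma\subset\R/\Z$ is an arc. A \emph{flat set} is a finite union of slabs
with the same $\chi$, possibly $\emptyset$ or $T$. By (F1), it has a Riesz
basis with frequencies in $L^*$.

A \emph{configuration} is a finite list of measurable subsets of $T$. Each is
labelled as a \emph{single} or a \emph{double}, singles are symmetric, and one
member is \emph{marked}. We allow the following \emph{moves}.
\begin{enumerate}
\item[(M1)] Translate an unmarked double.
\item[(M2)] \emph{Sort} two singles or two doubles, that is, replace $X,Y$ by
$X\cap Y$ and $X\cup Y$. A mark passes to the intersection.
\item[(M3)] Replace a double $X$ by the singles $X\cup(-X)$ and $X\cap(-X)$.
A mark passes to the union.
\item[(M4)] Replace two equal unmarked singles $X,X$ by the double $X$.
\item[(M5)] Given a single $X$ and an unmarked double $I$ such that $I$ and
$-I$ partition $T$, replace them by the double $X\cap I$ and the single $T$.
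A mark passes to $X\cap I$.
\end{enumerate}
A double stands for a set together with its mirror image. The \emph{total
function} of a configuration is the sum of $\1_X$ over the singles and of
$\1_X+\1_{-X}$ over the doubles. Only (M1) changes it. By the \emph{levels} of
an integer-valued function $g$ we mean the sets $\{g\ge j\}$, $j\in\Z$.
Repeated sorting turns any unmarked singles into the levels of their sum.

We now state the criterion. For a polytope $S$, the \emph{pattern} at $x$ is
$\Sigma(x)=\{\ell\in L:x+\ell\in S\}$. Its cardinality is $m(x)=\per\1_S(x)$.
Extrema and oscillations are taken in the essential sense.

\begin{theorem}\label{thm:transfer}
Let $S$ be a symmetric polytope, and let $D\ge\max\{1,\osc m\}$ be an integer.
Suppose that almost every pattern contains a translate of
$\{iu_1+ju_2:0\le i,j\le D\}$, where $u_1,u_2\in L$ are fixed and independent.
Let $a\in\frac12L$, and let $O$ be a ball centred at $a$ which embeds in $T$
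and on which $\Sigma$ is constant. Then there are singles $X_0,\dots,X_D$,
with $X_D$ marked, such that the following hold.
\begin{enumerate}
\item[(i)] Their total function is $m$ minus a constant, and $O\subset X_D$.
The set $\{j:x\in X_j\}$ depends only on $\Sigma(x)$ and increases with it.
\item[(ii)] Suppose that finitely many moves lead to a configuration of
singles in which the unmarked sets are flat and the marked set is
$a+S'\subset O$. If $S'\subset\R^d$ is good, then $S$ is good.
\end{enumerate}
\end{theorem}

To a configuration we attach a subspace $V\subset L^2(T;\mathbb C^n)$. A
single $X$ uses one coordinate $h\in L^2(X)$. A double $X$ uses two
coordinates $h,h'$, subject to
\[
h+ih'\in L^2(X),\qquad h-ih'\in L^2(-X).
\]
The first coordinate of the marked member is the \emph{marked coordinate}. Let
$\mathcal G$ be the group of Fourier multipliers by real matrices $\Phi(k)$,
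$k\in L^*$, which are bounded together with their inverses and leave the
marked coordinate unchanged. Subspaces converge if their orthogonal
projections converge in norm.

\begin{lemma}\label{lem:moves}
If moves lead from $V$ to $V'$, then $V'$ lies in the closure of
$\mathcal GV$.
\end{lemma}
\begin{proof}
The closure is invariant under $\mathcal G$, so it suffices to treat one move.
For (M1), rotate the two coordinates by the angle $2\pi k\cdot v$ at the
frequency $k$. This translates $h\pm ih'$ by $\pm v$. Move (M4) does not
change $V$.

For the other moves we use constant matrices. There are finitely many
different fibres, so convergence of the fibres is enough. For (M2), add $t$
times the coordinates of $X$ to those of $Y$, where $Y$ is unmarked, and let
$t\to\infty$. The line spanned by $(1,t)$ tends to that spanned by $(0,1)$.
For (M3), multiply $h'$ by $t\to0$. The lines spanned by $(1,\pm it)$ tend to
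that spanned by $(1,0)$.

For (M5), let $g$ be the coordinate of $X$ and $h,h'$ those of $I$. Use the
new coordinates $(g,h',t(h-g))$ and let $t\to\infty$. Over $X\cap(\pm I)$ the
fibre tends to the span of $(1,\mp i,0)$ and $(0,0,1)$. Outside $X$ it tends
to the span of $(0,0,1)$.
\end{proof}

The next lemma turns polynomials into clusters of real frequencies. It is the
reason why the matrices must be real. It is a real form of an argument of
Motzkin and Taussky \cite{MT55}; see de Boor and Shekhtman \cite{BS08} for the
use of that argument in interpolation.

\begin{lemma}\label{lem:cluster}
Let $v_1,\dots,v_n$ be independent real homogeneous polynomials in two
variables whose span is closed under differentiation. Let $\xi_1,\xi_2$ be
real linear forms on $\R^d$. On any ball, the functions $v_j(\xi_1,\xi_2)$ can
be approximated in $C^{d+1}$, to any accuracy, by linear combinations of a
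common set of $n$ exponentials with real frequencies.
\end{lemma}
\begin{proof}
The partial derivatives $A_1,A_2$ are commuting nilpotent operators on the
real span of the $v_j$, and
\[
(2\pi i)^{\deg v_j}v_j(\xi_1,\xi_2)
=\bigl(\exp(2\pi i(\xi_1A_1+\xi_2A_2))v_j\bigr)(0).
\]
It suffices to approximate $A_1,A_2$ by operators which are simultaneously
diagonalizable over $\R$.

Modulo its radical, the commutant of $A_1$ is a product of full real matrix
algebras, one for each size of Jordan block. We may therefore choose the Jordan
decomposition of $A_1$ so that the image of $A_2$ in this product is strictly
upper triangular. Let $R$ act on the blocks by distinct real scalars. For
small $t\ne0$, the operator $A_2+tR$ commutes with $A_1$, has real spectrum,
and has as many distinct eigenvalues as there are blocks. On each of its
generalized eigenspaces, $A_1$ is thus one Jordan block, and $A_2+tR$ is a
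real polynomial in this block. Perturb the block so that it has distinct real
eigenvalues, and keep the polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose real linear forms with $\xi_i(u_j)=\delta_{ij}$. In this proof,
polynomials are polynomials in $\xi_1,\xi_2$. By the grid assumption, those of
degree at most $D$ restrict injectively to $S\cap(x+L)$. Let $\BB$ be spanned
by the polynomials of degree less than $D$ and by generic exponentials with
real frequencies, with $\dim\BB=\min m-1$. Up to translation there are
finitely many patterns, and on a finite set a generic exponential avoids a
given proper subspace. Hence $\BB$ restricts injectively to $S\cap(x+L)$ for
almost every $x$. For the same reason, $\BB$ and the $D+1$ monomials of degree
$D$ together span all functions on this set, since $\dim\BB+D+1\ge\max m$.

Some nonzero function $f_0$ on the symmetric set $S\cap(a+L)$ annihilates
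$\BB$. Since $\BB$ is invariant under
$\varphi(x)\mapsto\overline{\varphi(-x)}$, we may take
$f_0(-s)=\overline{f_0(s)}$. On real forms $q$ of degree $D$, the functional
$\sum_sq(s)f_0(s)$ is nonzero and takes values in $i^D\R$. Choose a real basis
$q_0,\dots,q_D$ of these forms with $q_0,\dots,q_{D-1}$ in its kernel. Then
rescale $f_0$ so that its value at $q_D$ is one.

Put $\BB_j=\BB+\operatorname{span}\{q_i:i<j\}$. Let $X_j$ be the set of $x$
such that $q_j$ agrees with no element of $\BB_j$ on $S\cap(x+L)$. The spaces
$\BB_j$ are invariant under translations and under the conjugation above. So
the sets $X_j$ are symmetric and satisfy (i); the inclusion $O\subset X_D$ is
due to $f_0$.

Let $V=\bigoplus L^2(X_j)$. Let $b$ run over the monomials and exponentials
which form a basis of $\BB$. For $0<t\le1$, define
\[
U_tf=\bigl((h_b)_b,(h_j)_j\bigr),\qquad
h_b=\per(bf),\quad h_j=t^{j+1}\1_{X_j}\per(q_jf).
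\]
At each $x$ we pair $f$ with a basis of the functions on $S\cap(x+L)$. As $x$
ranges over a bounded fundamental domain, the corresponding matrices differ
from finitely many fixed ones by bounded factors with bounded inverses. Thus
$U_t$ is an isomorphism from $L^2(S)$ onto $L^2(T)^{\dim\BB}\oplus V$. Outside
$X_j$, the function $\per(q_jf)$ is a combination, with bounded coefficients,
of the $h_b$ and the $t^{-i-1}h_i$ with $i<j$. Put
$Gh=U_1^{-1}(0,\dots,0,\1_{X_D}h)$. As $t\to0$,
\begin{equation}\label{eq:leading}
t^{j+1}\per(q_jf)=h_j+O(t\|U_tf\|),\qquad
t^{D+1}f=Gh_D+O(t\|U_tf\|).
\end{equation}

If $h$ is supported in $O$, then $(Gh)(s+y)=f_0(s)h(a+y)$ for $s\in S\cap(a+L)$
and $y\in O-a$. Therefore
\[
\widehat{Gh}=\phi\cdot\widehat{h(a+\cdot)},\qquad
\phi(\lambda)=\sum_sf_0(s)e(\lambda\cdot s),
\]
where $h(a+\cdot)$ is regarded as a function on $O-a\subset\R^d$. Let
$\Lambda'$ give a Riesz basis on $S'$. The function $|\phi|$ is periodic and
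vanishes on no ball. By (F2) we may assume, as in \cite{DL22}, that
$\inf_{\Lambda'}|\phi|>0$.

Let $V'$ be the subspace of the final configuration. For $j<D$, let
$\Gamma_j\subset L^*$ give a Riesz basis on its $j$th flat set. The bounded
operator
\[
\Theta h=\bigl(\widehat{Gh_D}|_{\Lambda'},\
(\widehat{h_j}|_{\Gamma_j})_{j<D}\bigr)
\]
maps $V'$ isomorphically onto
$\ell^2(\Lambda')\oplus\bigoplus\ell^2(\Gamma_j)$. It does the same on every
nearby subspace. By Lemma~\ref{lem:moves}, $\Theta\Phi$ is an isomorphism on
$V$ for some $\Phi\in\mathcal G$. Put
\[
w_{j,k}=\sum_{i=0}^D\Phi_{ji}(k)\,t^{i+1}q_i .
\]
Recall that $\Phi$ does not change $h_D$. By \eqref{eq:leading}, we may fix
$t$ so small that the numbers
\[
\widehat f(\lambda)\ \ (\lambda\in\Lambda'),\qquad
\widehat{bf}(k)\ \ (k\in L^*),\qquad
\widehat{w_{j,k}f}(k)\ \ (j<D,\ k\in\Gamma_j)
\]
define an isomorphism from $L^2(S)$ onto $\ell^2$.

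This remains true if the functions $b$ and $w_{j,k}$ used at $k$ are changed by
errors $\delta_k$ which are uniformly small in $C^{d+1}$ on a large ball.
Indeed, multiply $\delta_k$ by a cutoff and expand it in a Fourier series on a
large cube. Applying (F2) to each term gives
\[
\sum_k|\widehat{\delta_kf}(k)|^2\le C\sup_k\|\delta_k\|_{C^{d+1}}^2\|f\|^2 .
\]
For each $k$, the $w_{j,k}$ are independent real forms of degree $D$, with
uniformly bounded coefficients. After a small change, only finitely many
tuples of forms occur. Apply Lemma~\ref{lem:cluster} to each tuple together
with the monomials of degree less than $D$. The functions used at $k$ then
become a basis of the span of some exponentials $e(\alpha\cdot x)$,
$\alpha\in A_k\subset\R^d$. Only finitely many changes of basis occur. Hence
sampling on $\Lambda'\cup\bigcup_k(k+A_k)$ is an isomorphism.
\end{proof}

\section{Geometric constructions}\label{sec:geom}

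From now on $d\ge3$. Let $\HH$ be a finite set of hyperplanes through the
origin, called \emph{directions}, whose normals span $\R^d$. Let $\CC(\HH)$ be
the group of compactly supported integer-valued functions which are constant
on the cells of a finite arrangement of hyperplanes with directions in $\HH$.
After choosing a positive side for each direction, such a function has a
\emph{jump} across every hyperplane, which is a function on that hyperplane.
A hyperplane is \emph{one-sided} for $S$ if the jump of $\1_S$ across it is
nonzero and does not change sign.

Let $\NN(\HH)$ be the subgroup generated by those $f\in\CC(\HH)$ whose
periodization with respect to some lattice is constant. The lattice may depend
on $f$. Write $\tau_vf=f(\cdot-v)$. Note that $(\tau_v-1)g\in\NN(\HH)$ for all
$g\in\CC(\HH)$. We call a symmetric polytope $S$ \emph{admissible} for $\HH$
if $\1_S\in\NN(\HH)$ and $S$ has a one-sided hyperplane in every direction of
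$\HH$.

\begin{theorem}\label{thm:adm}
Every admissible polytope is good.
\end{theorem}

\subsection{Polytopes with symmetric facets}

We first show that this implies Theorem~\ref{thm:main}. Here and in the next
subsection we use the homological approach to scissors congruence of Dupont
and Sah; see \cite{D01}. The group $\R^d$ is taken discrete, so that
$H_q(\R^d;\Z)=\bigwedge^q_\Z\R^d$.

\begin{lemma}\label{lem:convex}
Let $P$ be as in Theorem~\ref{thm:main}(i), with facet directions in $\HH$.
Then $\1_P\in\NN(\HH)$.
\end{lemma}
\begin{proof}
Let $C_\bullet$ be the complex of chains formed by oriented bounded faces of
arrangements with directions in $\HH$, modulo subdivision. Then
$C_d=\CC(\HH)$ and $C_{d+1}=0$. It is a resolution of $\Z$, since every cycle
lies in a subdivided parallelepiped. Let $K_\bullet$ be the complex generated
formally by the oriented translates of the faces of $P$, including $P$. It
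consists of free $\Z[\R^d]$-modules. Let $F_\bullet$ be a free resolution of
$\Z$. By the comparison theorem, the natural map $K_\bullet\to C_\bullet$ is
equivariantly homotopic to a composition $K_\bullet\to F_\bullet\to C_\bullet$.

Opposite facets of $P$ are translates with opposite orientations. So $P$ is a
cycle in the coinvariants of $K_\bullet$. Hence the class of $\1_P$ in the
coinvariants of $C_d$ comes from $H_d(\R^d;\Z)$. By multilinearity, this group
is generated by the products $v_1\wedge\dots\wedge v_d$ of real bases. Such a
product comes from $H_d(L;\Z)$ for a lattice $L$. Its image is thus represented
by some $f\in C_d$ whose boundary has zero $L$-periodization. Then $\per f$
has no jumps and is constant.
\end{proof}

Let $S$ be as in Theorem~\ref{thm:main}, centred at the origin, and let $\HH$
consist of the facet directions of its convex parts. By Lemma~\ref{lem:convex},
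$\1_S\in\NN(\HH)$. In each direction, the highest hyperplane containing a
facet of a part contains only upper facets, so it is one-sided. Thus $S$ is
admissible, and it remains to prove Theorem~\ref{thm:adm}.

\subsection{Matching the jumps}

Fix $H\in\HH$ such that the normals of $\HH'=\HH\setminus\{H\}$ still span
$\R^d$. Write $Jf$ for the jumps of $f$ across the hyperplanes parallel to
$H$. We call $f$ \emph{$H$-free} if $Jf=0$, that is, if $f\in\CC(\HH')$. We use
the same terms on quotients of $\R^d$ by discrete subgroups. Write $f\equiv g$
if $f-g\in\NN(\HH')$. On a torus, $f\equiv g$ means that
$f-g\in\per\NN(\HH')$.

Covering a quotient by small parallelepipeds, we see that every compactly
supported $H$-free function on it is the periodization of an element of
$\CC(\HH')$. In particular, every lattice has an $H$-free fundamental domain.
Cutting along its translates shows that $\NN(\HH)$ is generated by such
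domains and by the functions $(\tau_v-1)g$. On a torus, we obtain three
further facts.
\begin{itemize}
\item Translating an $H$-free function does not change it modulo $\equiv$.
\item Constants and slabs with a direction $H'\in\HH'$ are $\equiv0$, since a
slab tiles the cylinder $\R^d/(L\cap H')$.
\item If $f\in\CC(\HH')$ and $\per f\equiv0$, then $f\equiv0$.
\end{itemize}

A \emph{piece} is a bounded convex $(d-1)$-dimensional polytope parallel to
$H$, cut out by half-spaces with directions in $\HH'$. For each piece $E$
there is $\sigma E\in\CC(\HH)$ with $J\sigma E=\1_E$. To obtain it, intersect
these half-spaces with a large $H$-free parallelepiped and with the positive
side of $E$. Modulo $\equiv$, the function $(\tau_v-1)\sigma E$ does not depend
on the choice of $\sigma E$.

Suppose that $Jf=\sum n_i\1_{E_i}$ with non-overlapping pieces, and that a map
$\kappa$ translates each $E_i$ by $v_i$. We call $\kappa$ a \emph{piecewise
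translation} and put
\[
\kappa_*f=f+\sum_in_i(\tau_{v_i}-1)\sigma E_i .
\]
This is well defined modulo $\equiv$. If $\kappa$ is injective, then
$(\mu\kappa)_*f\equiv\mu_*\kappa_*f$.

\begin{lemma}\label{lem:plan}
If $S$ is admissible, there is an odd piecewise translation $\mu$ from the
support of $J\1_S$ into $H$ such that $\mu_*\1_S\equiv0$.
\end{lemma}
\begin{proof}
We first show that multiplication by $2$ is bijective on all the groups
$H_q(\R^d;\CC(\HH))$, for every $d\ge1$. For $d=1$, the exact sequence
$0\to\CC\to\Z[\R]\to\Z\to0$ identifies these groups with
$\bigwedge^{q+1}_\Z\R$. For $\#\HH=d$, use the K\"unneth formula. In general,
$J$ has kernel $\CC(\HH')$. Its image is the module induced from the analogous
group on $H$, with the directions $H\cap H'$. So the claim follows by
induction, using Shapiro's lemma and the five lemma.

In the coinvariants, a fundamental domain is twice a fundamental domain of a
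finer lattice. Thus $2$ is also bijective on $\CC(\HH)/\NN(\HH)$. Write
$\check f(x)=f(-x)$ and $\1_S=h+\check h$. Choose $u$ with $2u=h$ in this
quotient. There $u+\check u=0$, and so $h=u-\check u$. Consequently
\[
\1_S=f+\check f,\qquad f=h-u+\check u\in\NN(\HH).
\]

An \emph{arrow} $(E,v)$ has tail $E$, head $E+v$ and value
$(\tau_v-1)\sigma E$. Reversing an arrow changes the sign of its value, and
composing arrows adds their values. The reflection of the value is the value
of the \emph{mirror arrow} $(-E-v,v)$. Hence $\1_S$ is congruent to the total
value of finitely many arrows, grouped in mirror pairs. The number of heads
minus the number of tails equals $J\1_S$. In particular, the tails cover the
set $U=\{J\1_S=-1\}$, whose $(d-1)$-dimensional measure $|U|$ is positive.

Let $c$ be the pointwise minimum of the numbers of heads and of tails. We
reduce it to zero. It is even, so it is a finite sum of functions
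$\1_E+\1_{-E}$, where $E$ and $-E$ do not overlap and $|E|<|U|/6$. Take one
such $E$. After subdividing the arrows, select heads which cover $E$ once and
tails which cover $E$ once. From each mirror pair with no selected end, take
one arrow. These arrows have total measure at least $|U|/2-2|E|>|E|$. So,
cutting $E$ by a fine grid, we can map it injectively into them by a piecewise
translation. Say that $x\in E$ is sent to the arrow from $\alpha(x)$ to
$\beta(x)$.

Delete this arrow, move the selected head at $x$ to $\beta(x)$, and move the
selected tail at $x$ to $\alpha(x)$. The total value is unchanged, since we
have added the arrows $\alpha(x)\to x\to\beta(x)$ and removed their
composition. Perform the mirror operation at the same time. Then $c$ decreases
by $\1_E+\1_{-E}$.

When $c=0$, the arrows define a bijective piecewise translation
$\theta:U\to-U$ with $\theta(-\theta x)=-x$. Let $\pi$ be a linear projection
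onto $H$, and put
\[
\mu(x)=\mu(\theta x)=\pi\bigl(\tfrac12(x+\theta x)\bigr),\qquad x\in U.
\]
This is an odd piecewise translation. By its definition, $\mu_*\1_S$ is
congruent to $\1_S$ minus the total value of the arrows.
\end{proof}

\subsection{The choice of lattice}

Theorem~\ref{thm:transfer} requires a multiplicity function with small
oscillation. We also want most of its levels to be copies of a few simple
sets, which will serve as cutting tools.

Let $S$ be admissible. Let $L_1$ be a lattice such that
\begin{equation}\label{eq:generic}
\text{distinct parallel facet hyperplanes of $S$ are incongruent modulo }
\Q L_1.
\end{equation}
This holds after a generic dilation of any lattice. Call a direction
\emph{rational} if it has a normal in $L_1^*$, and represent it by the
primitive normal $\chi$ pointing to the positive side. Let $\nu(\Pi)$ be the
integral of the jump of $\1_S$ across $\Pi$. For $M\ge1$, put
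\[
\psi_\chi(x)=-\frac1{|\chi|}\sum_{\Pi\perp\chi}\nu(\Pi)\,
\{\chi\cdot x-M\chi\cdot\Pi\},
\]
where braces denote the fractional part. Since $\1_S\in\NN(\HH)$, we have
$\sum_{\Pi\perp\chi}\nu(\Pi)=0$. So $\psi_\chi$ is an even step function of
$\chi\cdot x$.

We let $M\to\infty$ along a sequence for which all the numbers $M\chi\cdot\Pi$
tend to $\chi\cdot\Pi$ modulo one. For large $M$, the jumps of $\psi_\chi$
then have fixed sizes, and their positions converge to distinct limits. Each
$\psi_\chi$ is nonconstant, because there is a one-sided hyperplane. By
avoiding countably many $M$, we also arrange that $MS$ satisfies
\eqref{eq:generic} and that $\widehat{\1}_{MS}$ has no zeros in $\Q L_1^*$.

The logarithmic estimate in the next proof is in the spirit of Skriganov's
results on lattice points in polyhedra \cite{S98}.

\begin{lemma}\label{lem:lattice}
There are sublattices $L\subset L_1$ and numbers $K\asymp M^{1/(2d)}$ such that
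$m=\per\1_{MS}$ satisfies
\begin{equation}\label{eq:profile}
m=\mathrm{const}+K\Bigl(\sum_\chi\psi_\chi+o(1)\Bigr)
\end{equation}
uniformly almost everywhere. For large $M$, the grid assumption of
Theorem~\ref{thm:transfer} holds for $MS$ with $D=\osc m$, and each $\chi$ is
primitive in $L^*$.
\end{lemma}
\begin{proof}
Let $\Omega$ be a fundamental parallelepiped of $L_1$ centred at $0$, and let
$m_1$ be the $L_1$-periodization of $\1_{MS}$. Then
\[
m_1(x)-\frac{|MS|}{|\Omega|}=\sum_{\ell\in L_1}
\Bigl(\1_{MS}(x+\ell)-\frac{|MS\cap(x+\ell+\Omega)|}{|\Omega|}\Bigr).
\]
Apart from $O(M^{d-2})$ terms, a nonzero term comes from a point near exactly
one facet. It equals the jump at that facet times an odd, compactly supported,
piecewise continuous function of the signed distance. By Weyl's theorem, an
irrational facet contributes $o(M^{d-1})$, uniformly in $x$. Near a rational
hyperplane $M\Pi$, each parallel lattice layer has signed count
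$M^{d-1}\nu(\Pi)/(|\chi||\Omega|)+O(M^{d-2})$. With $u=\chi\cdot x-M\chi\cdot\Pi$,
the sum of the odd function over the layers is the mean of
$\lfloor u\rfloor-\lfloor u+\chi\cdot y\rfloor$ over $y\in\Omega$. This mean is
$\frac12-\{u\}$. Thus
\begin{equation}\label{eq:m1}
m_1=\mathrm{const}+\frac{M^{d-1}}{|\Omega|}
\Bigl(\sum_\chi\psi_\chi+o(1)\Bigr).
\end{equation}

Choose a prime $p\asymp M^{d-1-1/(2d)}$. Since $d\ge3$, we have $p\ge M$.
Consider convex polytopes $Q$ with facet directions in $\HH$ and diameter
$O(M)$. Applying the divergence theorem on successive faces gives
\[
|\widehat{\1}_Q(\eta)|\le C\sum_{(b_i)}\prod_{i=1}^d
(M^{-1}+|\eta\cdot b_i|)^{-1},
\]
with a fixed finite set of orthonormal bases $(b_i)$. Let $\varphi_Q$ be
$\1_Q$ mollified at scale $1/M$. Its Fourier transform has the same bound with
the extra factors $(1+|\eta\cdot b_i|/M)^{-1}$. Call this majorant $G(\eta)$.
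It has integral $O(\log^dM)$, and it varies by a bounded factor on cubes of
side $1/p$.

Choose $L\subset L_1$ of index $p$ at random. A point of
$p^{-1}L_1^*\setminus L_1^*$ belongs to $L^*$ with probability at most
$2p^{1-d}$. Hence some $L$ satisfies
$p^{-1}\sum_{L^*\setminus L_1^*}G=O(\log^dM)$. By Poisson summation,
\begin{equation}\label{eq:sub}
\sum_L\varphi_Q=\frac1p\sum_{L_1}\varphi_Q+O(\log^dM)
\end{equation}
for all such $Q$ at once.

Write $MS-x$ as a union of boundedly many such $Q$. Move each rational facet
of $Q$ to the middle between two lattice layers; this changes no lattice
points. Moving all facets inwards or outwards by $1/M$ gives polytopes with
$\varphi_{Q^-}\le\1_Q\le\varphi_{Q^+}$. The sums of these two functions over
$L_1$ differ only through points within $2/M$ of an irrational facet
hyperplane. There are $o(M^{d-1})$ such points, uniformly in $x$. So
\eqref{eq:sub} gives $m=m_1/p+o(M^{d-1}/p)$. With \eqref{eq:m1}, this proves
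\eqref{eq:profile} for $K=M^{d-1}/(p|\Omega|)$.

By \eqref{eq:sub}, $L$ also meets every translate of a fixed parallelepiped
dilated by $M^{1-1/d}$. So it has two independent vectors of length
$O(M^{1-1/d})$. Since $D=O(M^{1/(2d)})$ and $MS$ contains a ball of radius
comparable to $M$, the grid assumption holds. Finally, if $\chi$ were not
primitive, then $\chi\cdot L\subset p\Z$, and $L$ would miss some of these
parallelepipeds.
\end{proof}

No Fourier coefficient of $m$ vanishes. Therefore
\begin{equation}\label{eq:aper}
m-\Xi\ \text{ has no nonzero period in $T$ if $\Xi$ is a function of one }
\chi\cdot x .
\end{equation}

Let $\RR$ be a nonempty set of rational directions, and put
$\Psi=\sum_{\chi\in\RR}\psi_\chi$. We call the finitely many sets
$\{\Psi>c\}$, other than $\emptyset$ and $T$, the \emph{stock sets} of $\RR$.
They are symmetric. A period of $\Psi$ permutes the jumps of each $\psi_\chi$.
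By \eqref{eq:generic}, the common periods of the stock sets therefore form the
group $Z=\{z:\chi\cdot z\in\Z\text{ for all }\chi\in\RR\}$.

\begin{lemma}\label{lem:slabs}
There is a number $b$, independent of large $M$, such that any slab with
$\chi\in\RR$ can be made by (M1) and (M2) from at most $b$ doubles which are
stock sets.
\end{lemma}
\begin{proof}
We work in $\R^d/L_1$, first with the limiting function $\Psi$. For $z\notin Z$,
some translate of a stock set has $0$ in its interior and $z$ in its exterior.
By compactness, finite intersections of translates give arbitrarily small
neighbourhoods of $Z$.

Near a generic point of a jump of $\psi_\chi$, some stock set is a half-space.
By symmetry we can have either side. Intersect it with a translate of a small
neighbourhood of $Z$, and take the union of finitely many translates along
$\chi^\perp$. We obtain sets $C_\pm$ with
\[
\{0<\pm\chi\cdot x<\delta\}\subset C_\pm\subset\{0<\pm\chi\cdot x<1/8\}
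\]
for some $\delta>0$. Small displacements of the jumps do not affect this
construction, so it works for all large $M$ with the same $\delta$ and the
same number of sets. A slab of width at least $1/4$ is a union of boundedly
many translates of $C_\pm$. A thinner slab is an intersection of two such
slabs.
\end{proof}

The other outputs of the sorts remain in the configuration. We will have at
least $cK$ copies of each stock set, for a fixed $c>0$, and hence any $o(K)$
slabs that we need. We always keep some stock doubles of each kind unused.

\subsection{Returning to Euclidean space}

The next two lemmas pack a configuration into the ball $O$. All sets in them
are polytopal, with directions in $\HH$. Fix $\chi_1,\dots,\chi_k\in\RR$, and
put
\[
Z_0=\{z\in T:\chi_i\cdot z\in\Z,\ 1\le i\le k\},\qquad
I=\{x\in T:0<\chi_1\cdot x<1/2\}.
\]

\begin{lemma}\label{lem:shrink}
Suppose that the marked set is a double $A$ with an interior point $x_0$, and
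that the doubles have no common nonzero period. Then $A$ can be shrunk into any
given neighbourhood of $x_0$, keeping positive measure, as follows. First, $A$
is sorted with $k$ additional, sufficiently thin slabs around $x_0+Z_0$. Then,
finitely many times, an unmarked double is translated by a vector
$x_0-y_i\in\Q L$, sorted with $A$, and translated back. The points $y_i$ do not
depend on the thickness, and can be taken in any given dense open set.
\end{lemma}
\begin{proof}
Let $O'$ be the given open neighbourhood. For each $z\in Z_0$ with
$x_0+z\notin O'$, there are a double $X$ and an open set of interior points
$y$ of $X$ with $y+z\notin\overline X$. By compactness, finitely many pairs
$(X^i,y_i)$ serve all such $z$. We may take $y_i\in x_0+\Q L$, with the
numbers $\chi_1\cdot x_0$ and $\chi_1\cdot y_i$ distinct modulo one.

If $X^i=A$, use instead the union of $A$ with the first slab. This is an
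unmarked double which agrees with $A$ near $y_i+Z_0$. The $i$th operation
changes $X^i$ only near $y_i+Z_0$. So, for thin slabs, the operations do not
interfere. Together they remove $A\setminus O'$ and keep a neighbourhood of
$x_0$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose that moves lead from the configuration of Theorem~\ref{thm:transfer}
to one consisting of flat sets which we set aside, a marked double
$A\subset O$ of positive measure, and unmarked doubles, two of which are
copies of $I$. Assume that no hyperplane with direction in $\HH$ meets two of
the sets $\overline A-a$, $a-\overline A$ and $\{0\}$.

Turn the copies of $I$ into two slabs of suitable widths, and set one aside.
Translate the remaining unmarked doubles by independent generic vectors. Then
sorts and translations in $\Q L$ make each of them empty or full, while $A$
shrinks to a set $A'$ of positive measure. If
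\[
S'=(A'-a)\cup(a-A')
\]
is good, then so is $S$. Moreover, suppose that one of the given doubles,
other than the copies of $I$, has nonzero jumps of only one sign on a family of
hyperplanes $\Pi+\Q L$. Then $S'$ has a one-sided hyperplane parallel to $\Pi$.
\end{lemma}
\begin{proof}
Let $X,Y$ be doubles with $Y$ unmarked and $|X|+|Y|\ne1$. Put
$\Gamma=n^{-1}L/L$. For each $v\in\Gamma$ in turn, translate $Y$ by $v$, sort
so that $X$ receives the intersection, and translate back. At the end, on each
coset of $\Gamma$ either $X$ is empty or $Y$ is full. The total number of
points of $X$ and $Y$ on the coset has not changed. As $n\to\infty$, this
number is $(|X|+|Y|+o(1))\#\Gamma$, uniformly. So for large $n$, $X$ becomes
empty if $|X|+|Y|<1$, and $Y$ becomes full if $|X|+|Y|>1$.

Sorting $I$ with a translate gives slabs of widths $w$ and $1-w$, for any
$0<w<1$. Set the second aside. Merge the first with the other unmarked
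doubles, one at a time, as above. Choose $w$ so that no partial sum of the
measures is an integer, and the fractional part of the whole sum exceeds
$1-|A|$. One nontrivial unmarked double $Y$ remains, with $|A|+|Y|>1$. Merging
$A$ with $Y$ makes $Y$ full and leaves $|A'|>0$. After (M3),
Theorem~\ref{thm:transfer}(ii) applies.

For the last assertion, the generic translations ensure that no other double
jumps on the translated family. Translations in $\Q L$ preserve this family.
Sorting preserves the sum of the jumps, and creates no jump of a sign which
was absent. So these jumps never cancel, and in the end they all belong to
$A'$. The corresponding hyperplanes through $A'-a$ miss $a-A'$.
\end{proof}

The assumption on hyperplanes holds if $x_0-a$ lies on no member of $\HH$ and
$A$ is close enough to $x_0$. We always choose $x_0\in O\cap I$ in this way. No
facet hyperplane of $S'$ then contains the origin.

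\subsection{Separating the jumps}

The map $\mu$ of Lemma~\ref{lem:plan} may use several translations on one
hyperplane. We first move the corresponding pieces to different hyperplanes.

\begin{proposition}\label{prop:separate}
Let $S$ be admissible for $\HH$. Let $\mathcal A$ be a finite family of
hyperplanes parallel to some $H'\in\HH'$. There are an admissible $S'$ and an
odd injective piecewise translation $\kappa$ with the following properties.
\begin{enumerate}
\item[(i)] If $S'$ is good, so is $S$. No facet hyperplane of $S'$ contains $0$.
\item[(ii)] $\1_{S'}\equiv\kappa_*\1_S$.
\item[(iii)] If $\kappa y$ and $\kappa y'$ lie in one hyperplane parallel to
$H$, then $\kappa y-y=\kappa y'-y'$, and no member of $\mathcal A$ separates
$y$ from $y'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Generate $L_1$ by $d-1$ generic vectors of $H'$ and one further generic vector.
Then $H'$ is rational, with normal $\chi$, and every other direction meets
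$L_1$ only at $0$. Apply Lemma~\ref{lem:lattice}. All assertions are invariant
under dilation, so we rename $MS$ and $M\mathcal A$ as $S$ and $\mathcal A$.
Choose $a\in\frac12L$ with $\chi\cdot a=1/2$. Then $a+L$ misses the facet
hyperplanes through $0$. It misses the others by \eqref{eq:generic} and
symmetry. So Theorem~\ref{thm:transfer} applies with a small ball $O$.

Take $\RR=\{\chi\}$ and $k=1$, and sort the unmarked singles. By
\eqref{eq:profile}, all but $o(K)$ of them are empty, full or stock sets, and
each stock set occurs at least $cK$ times. Use (M5) to replace each of the
other singles $X$, and the marked one, by the double $X\cap I$.

The hyperplanes of $\pm\mathcal A$ cut $I$ into slabs $I_0,\dots,I_r$, where
$x_0$ is interior to $I_0$. Sort each $X\cap I$ successively with copies of
these slabs, continuing each time with the union. This produces the doubles
$X\cap I_j$ and a copy of $I$. For $j\ge1$, translate all the $X\cap I_j$ by a
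generic vector $w_j$, and put $w_0=0$.

A common period of the doubles preserves the stock sets, and it preserves
each $X\cap I$. By symmetry it preserves each $X$, so it is a period of $m$.
By \eqref{eq:aper} it is zero. Apply Lemma~\ref{lem:shrink}, making
$\operatorname{diam}A<1/(2|\chi|)$. Set the remaining singles aside, as they
are flat, and apply Lemma~\ref{lem:absorb}. This gives $S'$ and proves (i).

We now follow the jumps parallel to $H$. Since $L\cap H=\{0\}$ and
\eqref{eq:generic} holds, those of $S$ project injectively to $T$. By
Theorem~\ref{thm:transfer}(i), each is a jump of exactly one $X_j$, with the
same sign, and there are no others. A jump point $y$ lying over $I$ is
displaced by vectors
\[
s=w_j+w'+q,\qquad q\in\Q L,
\]
where $y$ lies over $I_j$, and $w'$ is zero or one of the generic vectors of
Lemma~\ref{lem:absorb}. Suppose that $y+s$ and $y'+s'$ lie in one hyperplane
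parallel to $H$. By genericity they have the same $j$ and the same $w'$. Then
\eqref{eq:generic} shows that $y$ and $y'$ lie in one such hyperplane, and
$L\cap H=\{0\}$ gives $s=s'$.

In particular, distinct jump points never meet. Each sort passes a jump to
exactly one of its outputs, and all jumps end on $A'$. Lift $s$ so that
$y+s\in O$, and put $\kappa y=y+s-a$ and $\kappa(-y)=-\kappa y$. In the
situation of (iii), we may assume that both images lie in $\overline{A'}-a$.
Then $s=s'$, both $y$ and $y'$ lie over $I_j$, and $|\chi\cdot(y-y')|<1/2$.
This proves (iii).

Up to an $H$-free function, a double is the signed sum of $\per\sigma E$ over
its jumps $E$. Hence the final total function, translated by $-a$, is
congruent to $\per\kappa_*\1_S$. It equals $\per\1_{S'}$ plus flat sets of
direction $H'$. Since $\1_{S'}-\kappa_*\1_S$ is $H$-free, (ii) follows. In
particular, $\1_{S'}\in\NN(\HH)$.

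It remains to find one-sided hyperplanes. For $H'$, apply the last assertion
of Lemma~\ref{lem:absorb} to an unused stock double and use
\eqref{eq:generic}. For any other direction, let $\Pi$ be one-sided for $S$.
Replacing $\Pi$ by $-\Pi$ if necessary, some of its jumps lie over some $I_j$.
The same assertion then applies to the family $\Pi+w_j+\Q L$.
\end{proof}

\subsection{Removing one direction}

\begin{proposition}\label{prop:remove}
Let $S$ be admissible for $\HH$, with no facet hyperplane through $0$. Suppose
that an odd piecewise translation $\mu$ into $H$ satisfies $\mu_*\1_S\equiv0$
and uses a single vector $t_\Pi$ on each facet hyperplane $\Pi$ parallel to
$H$. Then there is a polytope $S'$, admissible for $\HH'$, such that $S$ is
good if $S'$ is good.
\end{proposition}
\begin{proof}
Choose $d$ directions of $\HH'$ with independent normals. Scale these normals
so that a normal of $H$ is a sum of some of them. This gives a lattice $L_2$
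for which these $d+1$ directions are rational. Dilate it so that
\eqref{eq:generic} holds, and put
\[
L_1=L_2+n^{-1}(L_2\cap H).
\]
The primitive normal $\chi_H$ of $H$ and the function $\psi=\psi_{\chi_H}$ do
not depend on $n$. Let $\RR$ consist of all the other rational directions, and
let $\chi_1,\dots,\chi_d\in\RR$ be the chosen ones. For $\chi\in\RR$ we have
$|\chi|\to\infty$ as $n\to\infty$. So we may fix $n$ such that
$\omega=\sum_{\chi\in\RR}\osc\psi_\chi$ is as small as we please in terms of
$\psi$. Apply Lemma~\ref{lem:lattice}, and rename $MS$ as $S$, scaling $\mu$
accordingly. By \eqref{eq:generic} and symmetry, Theorem~\ref{thm:transfer}
applies with $a=0$.

\emph{Step 1. Setting aside flat sets parallel to $H$.}
Let $g$ be the sum of the unmarked singles, and put $\Xi=\lfloor K\psi\rfloor$.
Then
\begin{equation}\label{eq:peel}
g-\Xi=\mathrm{const}+K(\Psi+o(1)).
\end{equation}
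In this step the implied constants depend only on $\psi$. Sort the singles into
the levels of $g$. All but $O(K\omega)$ of them are empty, full or stock sets
of $\{\chi_H\}$. If $\omega$ is small, each of these stock sets occurs at least
$cK$ times. The sum of the exceptional levels has the form $g-\Xi+\Xi'$. Here
$\Xi'$ is an even function of $\chi_H\cdot x$, it jumps only where $\psi$ does,
and $\osc\Xi'=O(K\omega)$.

By Lemma~\ref{lem:slabs} and (M3), the nontrivial levels of $-\Xi'$ can be made
as singles from $O(K\omega)$ stock sets of $\{\chi_H\}$. For small $\omega$
there are enough of these. Sorting the new singles with the exceptional levels
gives the levels of $g-\Xi$. All other unmarked sets are flat, and we set them
aside. From now on the total function refers to the sets which we retain. It
equals $m-\Xi$ plus a constant.

\emph{Step 2. Shrinking the marked set.}
By \eqref{eq:peel}, all but $o(K)$ of the retained singles are empty, full or
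stock sets of $\RR$. Each stock set occurs at least $c'K$ times. These stock
sets are $H$-free, and so is everything made from them. Convert the other
singles and the marked one into doubles by (M5). As in the preceding proof,
\eqref{eq:aper} shows that the doubles have no common nonzero period.

Take $k=d$, so that $Z_0$ is finite. Let $\Pi$ run over the facet hyperplanes
parallel to $H$, and use the same letter for their images in $T$. All jumps
parallel to $H$ lie on them. In $\R^d/L_1$, the sets $\Pi+Z_0$ converge as
$M\to\infty$ to disjoint compact sets, by \eqref{eq:generic}. So they have
disjoint neighbourhoods $Q_\Pi$, independent of $M$, each a finite union of
intersections of slabs with normals $\chi_1,\dots,\chi_d$. We take them so
small that their union misses a nonempty symmetric flat set with normal
$\chi_H$.

For each irrational direction, consider a one-sided hyperplane $\Pi'$ of $S$.
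For large $M$, the function $\chi_H\cdot x$ takes all values modulo one on a
facet in $\Pi'$. Replacing $\Pi'$ by $-\Pi'$ if necessary, we can thus choose
a generic jump point of $\Pi'$ over $I\setminus\bigcup\overline{Q_\Pi}$. It is
a jump of some double. By \eqref{eq:generic} and
Theorem~\ref{thm:transfer}(i), all jumps of the doubles on $\Pi'+\Q L$ have
the same sign.

Apply Lemma~\ref{lem:shrink}, with $x_0+Z_0$ and all the $y_i+Z_0$ avoiding the
hyperplanes $\Pi$ and the chosen points. For thin slabs, the marked double
becomes $H$-free, and the net effect of each later operation is to translate an
$H$-free set. So the total function $F$ still satisfies $F\equiv m-\Xi$.

\emph{Step 3. Cancelling the jumps.}
Only $o(K)$ doubles have jumps parallel to $H$. Sort each such double $X$
successively with copies of the sets $Q_\Pi$. This gives the doubles
$X\cap Q_\Pi$ and the $H$-free double $X\cup\bigcup Q_\Pi$. Translate each
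$X\cap Q_\Pi$ by $t_\Pi$. We claim that the new total function $F'$ satisfies
$F'\equiv0$.

Let $F_\Pi$ be the sum of the indicators of the sets $X\cap Q_\Pi$ and
$-(X\cap Q_{-\Pi})$. It has the same jump as $F$ on $\Pi$, and no other jump
parallel to $H$. Since $t_{-\Pi}=-t_\Pi$,
\[
F'=F+\sum_\Pi(\tau_{t_\Pi}-1)F_\Pi .
\]
Let $k_\Pi$ be the jump of $\Xi$ across $\Pi$, so that $\sum k_\Pi=0$. On the
cylinder $\R^d/(L\cap H)$, let $u$ be a compactly supported function whose only
jump parallel to $H$ equals $1$ along $H$. It is obtained by applying $\sigma$
to a fundamental domain of $L\cap H$ in $H$. Let $s_\Pi$ be the function on the
cylinder which is supported between $H$ and $\Pi=H-t_\Pi$, with jump $1$ across
$\Pi$ and $-1$ across $H$. Since $\chi_H$ is primitive in $L^*$, we have
$\Xi=\mathrm{const}+\sum k_\Pi\per s_\Pi$, where $\per$ now also denotes
periodization from the cylinder to $T$. Therefore
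\[
F'\equiv\per\mu_*\1_S-\sum_\Pi k_\Pi
\per\bigl(s_\Pi+(1-\tau_{-t_\Pi})u\bigr).
\]
The first term is $\equiv0$ by assumption. Each function
$s_\Pi+(1-\tau_{-t_\Pi})u$ is $H$-free, and its periodization along $\Z t_\Pi$
is constant. So it lifts to an element of $\NN(\HH')$, using the lattice
$(L\cap H)+\Z t_\Pi$. This proves the claim.

\emph{Step 4. Returning to $\R^d$.}
In particular, $F'$ is $H$-free. So are all retained sets except the doubles
just translated. Split those doubles by (M3), and sort the resulting singles.
They become the levels of an $H$-free function. Now every retained set is
$H$-free.

Join equal stock singles by (M4), set aside the empty and full singles, and
convert the remaining $o(K)$ singles by (M5). Apply Lemma~\ref{lem:absorb}. It
translates only $H$-free sets and sets aside a slab with normal $\chi_1$. So
$\per\1_{S'}\equiv0$. As $S'$ is $H$-free, $\1_{S'}\in\NN(\HH')$.

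Finally, the last assertion of Lemma~\ref{lem:absorb} gives a one-sided
hyperplane in each direction of $\HH'$. For $\chi\in\RR$, apply it to an unused
stock double which jumps across a discontinuity of $\psi_\chi$. By
\eqref{eq:generic}, its jumps on the corresponding family have one sign. For
an irrational direction, apply it to the double which carries the point chosen
in Step~2. That double was not translated in Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
We use induction on $\#\HH$. If $\#\HH=d$, then $S$ is a linear image of a
finite union of axis-parallel boxes, and (F1) applies. Otherwise choose $H$
such that the normals of $\HH'$ span, and take $\mu$ from
Lemma~\ref{lem:plan}. Fix a finite arrangement with directions in $\HH'$ such
that $\mu$ is one translation on the part of each cell lying in each facet
hyperplane parallel to $H$.

Apply Proposition~\ref{prop:separate} once for each $H'\in\HH'$. Each time, let
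$\mathcal A$ consist of the hyperplanes of the arrangement parallel to $H'$,
translated by all the displacement vectors accumulated so far. We obtain an
admissible $S_1$ and a composite map $\kappa$ with
$\1_{S_1}\equiv\kappa_*\1_S$. If $\kappa y$ and $\kappa y'$ lie in one
hyperplane parallel to $H$, then $y$ and $y'$ have the same displacement, lie
in one such hyperplane, and lie in the same cell. So $\mu\kappa^{-1}$ is a
single translation on each hyperplane. It is odd, and
$(\mu\kappa^{-1})_*\1_{S_1}\equiv0$.

Proposition~\ref{prop:remove} now gives a polytope admissible for $\HH'$. It is
good by induction, and hence so are $S_1$ and $S$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Weaker assumptions}\label{sec:weak}

Convexity was used only in Lemma~\ref{lem:convex} and to find one-sided
hyperplanes. Theorem~\ref{thm:adm} therefore applies to other polytopes which
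can be cut into finitely many polytopes and rearranged into a cube by
translations.

\begin{proposition}
Let $d\ge3$, and let $S\subset\R^d$ be a symmetric polytope which is
equidecomposable with a parallelepiped by translations. Let $\HH$ be the set of
facet directions of the parts.
\begin{enumerate}
\item[(i)] If $S$ has a one-sided hyperplane in each direction of $\HH$, then
$S$ is good.
\item[(ii)] In any case, $S\cup Q$ is good for some finite union $Q$ of
parallelepipeds with arbitrarily small volume.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\1_S$ differs from the indicator of the parallelepiped by a sum
of functions $(\tau_v-1)g$ with $g\in\CC(\HH)$. So $\1_S\in\NN(\HH)$, which
gives (i). For (ii), add small symmetric pairs of parallelepipeds with facet
directions in $\HH$. Take them disjoint from $S$ and from each other, in
general position, and so that every direction occurs. Then $S\cup Q$ is
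admissible.
\end{proof}

\begin{remark}
Our moves never create a facet in a new direction, and we do not know whether
$Q$ can always be omitted. Central symmetry of $S$ is used to carry out the
moves with real frequencies. We prove no converse to
Theorem~\ref{thm:main}, and the argument gives no useful estimate for the
Riesz bounds.
\end{remark}

\end{document}
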